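\documentclass[preprint]{imsart}

\RequirePackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\startlocaldefs
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bn}{\mathbf{n}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\endlocaldefs

\begin{document}

\begin{frontmatter}

\title{Allelic partitions of \protect\texorpdfstring{$\Lambda$}{Lambda}-coalescents:
a short proof of Gibbs rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\runtitle{A short proof of Gibbs rigidity}

\begin{abstract}
Kingman's coalescent with neutral mutations produces allelic partitions of Gibbs type.
Albuquerque, Mac\^edo and Ospina proved that, at any fixed mutation rate, a sample of size
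six has this property under no other $\Lambda$-coalescent. Their proof depends on a
computer-generated polynomial with $530$ terms, and they asked whether it can be avoided. We
give a proof that can be checked by hand. Subtracting Gibbs identities for consecutive
numbers of alleles leaves two equations for the rate at which two given lineages among six
merge, and these equations put the rate on opposite sides of one explicit number. We also
give short proofs of two companion results of the same authors: size five is not enough,
and for samples of size at least four the number of alleles is sufficient for the mutation
rate exactly in the Kingman and star-shaped cases.
\end{abstract}

\begin{keyword}[class=MSC2020]
\kwd[Primary ]{60G09}
\kwd{60J90}
\kwd[; secondary ]{92D15}
\kwd{62B05}
\end{keyword}

\begin{keyword}
\kwd{\protect\texorpdfstring{$\Lambda$}{Lambda}-coalescent}
\kwd{allelic partition}
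\kwd{Gibbs-type partition}
\kwd{M\"ohle's recursion}
\kwd{Ewens sampling formula}
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Fix a finite nonzero measure $\Lambda$ on $[0,1]$, and suppose that the ancestral lines of
$n$ individuals merge according to the $\Lambda$-coalescent \citep{Pitman99,Sagitov99} and
mutate to new alleles at rate $\theta/2$ each. Sorting the individuals by allele gives a
random partition $\Pi_n$ of $[n]=\{1,\dots,n\}$, the \emph{allelic partition}, with $K_n$
blocks. When $\Lambda=\kappa\delta_0$, the genealogy is that of \citet{Kingman1982} and the
law of $\Pi_n$ is the sampling formula of \citet{Ewens1972}. The probability of a partition
is then a function of its number of blocks, multiplied by one weight for each block. We give
an elementary proof that such a factorisation singles out Kingman's coalescent.

For general $\Lambda$, one computes the law of $\Pi_n$ from the recursion of
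\citet{Mohle06}; see also \citet{Dong07}. The factorised laws are the Gibbs partitions of
\citet{GP05}. They have a type $\sigma\in[-\infty,1)$, and a block of size $m$ has weight
$(1-\sigma)_{m-1}$, or weight $1$ if $\sigma=-\infty$; here $(x)_m$ is the rising
factorial. \citet{Mohle07} found that the Ewens laws are the only members of Pitman's
two-parameter family that arise from $\Lambda$-coalescents. \citet{AMO26} extended this to
all Gibbs partitions, and showed that six individuals are enough. We reprove their theorem in
full, without assuming any result of their paper.

\emph{Rigidity} (Theorem~\ref{thm:rigidity}). Whatever the fixed value of $\theta>0$, the
partition $\Pi_6$ has a Gibbs type exactly when $\Lambda$ is a multiple of $\delta_0$. The
proof follows the three rates $a$, $b$, $c$ at which two given lineages, and no others,
merge among four, five and six lineages. Choose the unit of time so that three lineages
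have total merger rate $3$. If $\Pi_6$ were of Gibbs type for some other $\Lambda$, then,
for explicit numbers $z>0$ and $R>2$, the three sample sizes would give in turn
\[
\frac1a-1=2z,\qquad
\frac1b-\frac1a<\Bigl(2-\frac1R\Bigr)z,\qquad
\frac1c-\frac1b<\Bigl(2-\frac2R\Bigr)z .
\]
A second equation at size six gives $1/c-1>(6-3/R)z$, which contradicts their sum.

\emph{Two companion results} (Theorem~\ref{thm:sufficiency} and
Proposition~\ref{prop:sharp}). \citet{AMO26} also exhibited a measure for which five
individuals are not enough, and, in the direction of a question of \citet{Joyce1998},
determined when $K_n$ is sufficient for $\theta$. The example is quickly checked with our
formulas, and the characterisation of sufficiency follows on letting $\theta\to\infty$.
Neither is used in the proof of rigidity.

The only earlier proof of Theorem~\ref{thm:rigidity} that we know is that of
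\citet[Section~6]{AMO26}, and we owe to it the plan of overdetermining the merger rates by
the Gibbs identities at sizes four, five and six. There, three identities are solved for
the rates and the solution is substituted into a fourth. The resulting defect contains a
polynomial of degree $18$, whose $530$ coefficients are computed by machine and found to be
positive. The third open problem of that paper asks for an argument without these
coefficients. Our argument brings in an identity which that proof does not use, between the
block sizes $(4,2)$ and $(3,3)$. The identities at size six then come in two pairs, and
subtracting within each pair removes most of the terms. The preliminary step, dividing by the
block weights so as to obtain a sum over blocks, is borrowed from
\citet[proof of Lemma~2]{GP05}, who apply it to the addition rule; we apply it to M\"ohle's
recursion as well.

Sections~\ref{sec:model} and~\ref{sec:gibbs} set up the recursion and its form for Gibbs
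partitions. Sufficiency is the subject of Section~\ref{sec:sufficiency} and rigidity that
of Section~\ref{sec:rigidity}. Section~\ref{sec:open} records what the method leaves open.

\section{Allelic partitions and M\"ohle's recursion}\label{sec:model}

\paragraph{The model}
Among $n$ lineages, any given $m$ of them merge at rate
\[
\lambda_{n,m}=\int_{[0,1]}x^{m-2}(1-x)^{n-m}\,\Lambda(dx),\qquad 2\le m\le n,
\]
and each lineage mutates at rate $\theta/2>0$. A lineage that mutates is withdrawn, and the
sampled individuals descending from it become a block of the allelic partition. Because
$\lambda_{n,m}=\lambda_{n+1,m}+\lambda_{n+1,m+1}$, the partitions $\Pi_n$ can be realised as
the restrictions of one exchangeable partition $\Pi$ of $\N$ \citep{Mohle06,Dong07}.

Given positive integers $\bn=(n_1,\dots,n_k)$ with sum $n$, we denote by $p_n(\bn)$ the
probability of any one partition of $[n]$ with these block sizes. We call $\bn$, up to
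order, a \emph{configuration}. The vector $e_j$ has a $1$ in place $j$ and zeros elsewhere,
and deleting $n_j$ from $\bn$ gives $\bn^{(j)}$. Distinguishing the possible blocks of
individual $n+1$ gives the addition rule
\begin{equation}\label{eq:addition-p}
p_n(\bn)=\sum_{j=1}^kp_{n+1}(\bn+e_j)+p_{n+1}(\bn,1).
\end{equation}

\paragraph{Total rates}
With $n$ lineages, mergers occur at total rate $g_n=\sum_{m=2}^n\binom nm\lambda_{n,m}$, and
events of either kind at rate $\rho_n=g_n+n\theta/2$. A merger either involves at least two
of the first $n-1$ lineages, or joins exactly one of them to the last. Hence
\begin{equation}\label{eq:g}
g_n=g_{n-1}+(n-1)\lambda_{n,2}.
\end{equation}
Multiplying $\Lambda$ and $\theta$ by the same positive constant changes only the unit of
time, and so has no effect on $p_n$.

\begin{prop}[\citealp{Mohle06}]\label{prop:recursion}
We have $p_1(1)=1$ and, for $n\ge2$,
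\begin{equation}\label{eq:recursion}
\rho_np_n(\bn)=\frac\theta2\sum_{j:\,n_j=1}p_{n-1}(\bn^{(j)})
+\sum_{j=1}^k\sum_{m=2}^{n_j}\binom{n_j}{m}\lambda_{n,m}\,p_{n-m+1}\bigl(\bn-(m-1)e_j\bigr).
\end{equation}
\end{prop}

\begin{proof}
A prescribed partition can result only if the first event is a mutation of one of its
singletons or a merger inside one of its blocks. Each such mutation has probability
$\theta/(2\rho_n)$, and each such merger of $m$ lineages has probability
$\lambda_{n,m}/\rho_n$. Apply the Markov property after that event.
\end{proof}

\section{The recursion for partitions of Gibbs type}\label{sec:gibbs}

\begin{defn}\label{def:gibbs}
For $\sigma\in[-\infty,1)$, we say that $\Pi_n$ is \emph{of Gibbs type $\sigma$} when
$p_n(\bn)/\prod_{j=1}^k(1-\sigma)_{n_j-1}$ depends on the configuration $\bn$ only through
$k$. For $\sigma=-\infty$ the product is replaced by $1$. We say that $\Pi$ is of Gibbs type
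$\sigma$ when every $\Pi_n$ is.
\end{defn}

The condition is empty for $n\le3$, where $k$ determines the configuration. To treat all
types together we rescale the weights. Put $R=(2-\sigma)/(1-\sigma)$, with $R=1$ for
$\sigma=-\infty$, so that $1\le R<\infty$. Let $\omega_1=1$ and
$\omega_{m+1}=[1+(m-1)(R-1)]\,\omega_m$. Thus
\[
\omega_1=\omega_2=1,\qquad\omega_3=R,\qquad\omega_4=R(2R-1),
\]
and $(1-\sigma)_{m-1}=(1-\sigma)^{m-1}\omega_m$ for finite $\sigma$, while all $\omega_m$
equal $1$ for $\sigma=-\infty$. Consequently $\Pi_n$ is of Gibbs type $\sigma$ exactly when
\[
q_n(\bn)=\frac{p_n(\bn)}{\theta^k\prod_{j=1}^k\omega_{n_j}}
\]
depends on $\bn$ only through $k$. In that case we call its value $W_{n,k}$.

The addition rule \eqref{eq:addition-p} becomes
\begin{equation}\label{eq:addition}
q_n(\bn)=\sum_{j=1}^k[1+(n_j-1)(R-1)]\,q_{n+1}(\bn+e_j)+\theta\,q_{n+1}(\bn,1).
\end{equation}
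The brackets add up to $k+(n-k)(R-1)$. So a Gibbs type of $\Pi_{n+1}$ is inherited by
$\Pi_n$, and then by all smaller samples.

\begin{lem}\label{lem:sum}
Let $n\ge2$ and let $\Pi_{n-1}$ be of Gibbs type $\sigma$. For every configuration $\bn$ of
$n$ with $k$ parts,
\begin{equation}\label{eq:sum}
\rho_nq_n(\bn)=f(n_1)+\dots+f(n_k),
\end{equation}
where $f=f_{n,k}$ is given by $f(1)=\frac12W_{n-1,k-1}$ (needed only if $k\ge2$) and
\[
f(s)=\sum_{m=2}^s\binom sm\frac{\omega_{s-m+1}}{\omega_s}\,\lambda_{n,m}W_{n-m+1,k},
\qquad 2\le s\le n-k+1 .
\]
In particular, within this range,
\begin{align*}
f(2)&=\lambda_{n,2}W_{n-1,k},\\
R\,f(3)&=3\lambda_{n,2}W_{n-1,k}+\lambda_{n,3}W_{n-2,k},\\
R(2R-1)f(4)&=6R\lambda_{n,2}W_{n-1,k}+4\lambda_{n,3}W_{n-2,k}+\lambda_{n,4}W_{n-3,k}.
\end{align*}
\end{lem}

\begin{proof}
Divide \eqref{eq:recursion} by $\theta^k\prod_j\omega_{n_j}$. The terms with index $j$ add up
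to $f(n_j)$.
\end{proof}

\begin{cor}\label{cor:ewens}
For $\Lambda=\kappa\delta_0$, every $\Pi_n$ has the Ewens law with parameter
$\vartheta=\theta/\kappa$, namely $p_n(\bn)=\vartheta^k\prod_j(n_j-1)!/(\vartheta)_n$.
\end{cor}

\begin{proof}
Rescale time so that $\kappa=1$, and take $\sigma=0$, so that $\omega_m=(m-1)!$. The claim is
$q_n\equiv1/(\theta)_n$, which is true for $n=1$. If it is true for $n-1$, then
$f(s)=s/(2(\theta)_{n-1})$, and \eqref{eq:sum} with $\rho_n=n(\theta+n-1)/2$ gives it for $n$.
\end{proof}

\section{Sufficiency of \texorpdfstring{$K_n$}{Kn}}\label{sec:sufficiency}

For fixed $\Lambda$, sufficiency of $K_n$ means that the conditional law of $\Pi_n$ given
$K_n$ is free of $\theta$. The following is Theorem~5.1(ii) of \citet{AMO26}, who deduce it
from closed forms for the two probabilities compared below. Their orders of magnitude are
enough.

\begin{thm}\label{thm:sufficiency}
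For each $n\ge4$, the measures $\Lambda$ for which $K_n$ is sufficient for $\theta$ are the
multiples of $\delta_0$ and the multiples of $\delta_1$.
\end{thm}

\begin{proof}
For multiples of $\delta_0$, use Corollary~\ref{cor:ewens}. For multiples of $\delta_1$, a
merger takes all the lineages present, so at most one block is not a singleton. Then $K_n$
determines the configuration, and the conditional law is uniform by exchangeability.

For any other $\Lambda$ we have $\lambda_{3,3}>0$ and $\lambda_{m,2}>0$ for all $m$. Write
$1^j$ for $j$ parts of size one. Mutations on lineages $n,n-1,\dots,4$, followed by a triple
merger, give
\[
p_n(3,1^{n-3})\ge\frac{\lambda_{3,3}}{\rho_3}\prod_{m=4}^n\frac{\theta}{2\rho_m},
\]
and the right side has exact order $1/\theta$ as $\theta\to\infty$. The probability
$p_n(2,2,1^{n-4})$ is positive, since two binary mergers followed by mutations produce this
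configuration. It is also $O(\theta^{-2})$: two of the at most $n$ events must be mergers,
and given the past each event is a merger with probability at most $g_n/\theta$. The ratio
of the two probabilities therefore varies with $\theta$. As both configurations have $n-2$
parts, $K_n$ is not sufficient.
\end{proof}

\section{Gibbs rigidity at a given mutation rate}\label{sec:rigidity}

\begin{thm}[{\citealp[Theorem~6.1]{AMO26}}]\label{thm:rigidity}
For any finite nonzero measure $\Lambda$ on $[0,1]$ and any $\theta>0$, each of the following
statements implies the other two.
\begin{itemize}
\item[(i)] There is a $\sigma\in[-\infty,1)$ such that $\Pi_6$ is of Gibbs type $\sigma$.
\item[(ii)] $\Lambda$ is a multiple of $\delta_0$.
\item[(iii)] Every $\Pi_n$ has the Ewens law with parameter $\theta/\Lambda([0,1])$, and so
is of Gibbs type $0$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:rigidity}
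In \textup{(i)} one may replace $\Pi_6$ by $\Pi_n$ for any $n\ge6$, or by $\Pi$.
\end{cor}

\begin{proof}
The modified statement follows from (iii), and it implies (i) by \eqref{eq:addition}.
\end{proof}

Since $g_3=\int(3-2x)\,\Lambda(dx)>0$, we may rescale $(\Lambda,\theta)$ so that $g_3=3$.
We do so in all the lemmas and proofs below, and we write
\[
a=\lambda_{4,2},\qquad b=\lambda_{5,2},\qquad c=\lambda_{6,2}.
\]
Then $\lambda_{5,3}=a-b$ and $\lambda_{6,3}=b-c$, and \eqref{eq:g} gives
\[
\rho_3=3+\tfrac32\theta,\qquad\rho_4=3+3a+2\theta,\qquad\rho_5=3+3a+4b+\tfrac52\theta .
\]
Also $3(1-a)=g_3-3\lambda_{4,2}=\int x(4-3x)\,\Lambda(dx)$. Therefore
$0\le c\le b\le a\le1$, and $a=1$ only if $\Lambda$ is a multiple of $\delta_0$.

\subsection{Sample sizes four and five}

For the configuration $(1,1,1)$, equation \eqref{eq:sum} reads
$\rho_3W_{3,3}=\frac32W_{2,2}$, that is, $W_{2,2}=(2+\theta)W_{3,3}$. By
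\eqref{eq:addition}, $W_{2,2}=2W_{3,2}+\theta W_{3,3}$. Hence $W_{3,2}=W_{3,3}$. This value is
positive because $p_3(1,1,1)>0$, so we can define $C>0$ by
\begin{equation}\label{eq:W3}
W_{3,2}=W_{3,3}=C\rho_4\rho_5 .
\end{equation}

\begin{lem}\label{lem:four}
The partition $\Pi_4$ is of Gibbs type $\sigma$ if and only if
\begin{equation}\label{eq:four}
2a(R-2)=(3+\theta)(1-a).
\end{equation}
In that case
\begin{equation}\label{eq:W4}
(W_{4,2},\,W_{4,3},\,W_{4,4})=C\rho_5\,(2a,\;1+a,\;2).
\end{equation}
\end{lem}

Equation \eqref{eq:four} corresponds to Theorem~4.1(d) of \citet{AMO26}.

\begin{proof}
By \eqref{eq:sum} and \eqref{eq:W3}, the values of $q_4$ at $(2,2)$, $(2,1,1)$ and
$(1,1,1,1)$ are the three entries on the right of \eqref{eq:W4}. The only Gibbs condition is
$q_4(3,1)=q_4(2,2)$. By \eqref{eq:addition},
\[
W_{3,2}=R\,q_4(3,1)+q_4(2,2)+\theta\,q_4(2,1,1),
\]
so this condition amounts to $\rho_4=2a(R+1)+\theta(1+a)$, which is \eqref{eq:four}.
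\end{proof}

\begin{lem}\label{lem:five}
Let $\Pi_4$ be of Gibbs type $\sigma$. Then $q_5(3,1,1)=q_5(2,2,1)$ if and only if
\begin{equation}\label{eq:five}
(a-b)\rho_4=(2R-3)(1+a)b-Ra .
\end{equation}
If $\Pi_5$ is also of Gibbs type $\sigma$, then $W_{5,3}-W_{5,2}=Cu$ and
$W_{5,4}-W_{5,3}=Cv/2$, where
\begin{equation}\label{eq:uv}
u=\frac{3b(1-a)}R+2a(1-b),\qquad v=3+a-4ab .
\end{equation}
\end{lem}

\begin{proof}
Inserting \eqref{eq:W3} and \eqref{eq:W4} into \eqref{eq:sum} gives
\begin{align*}
q_5(3,2)/C&=[6ab+(a-b)\rho_4]/R+2ab,\\
q_5(3,1,1)/C&=[3(1+a)b+(a-b)\rho_4]/R+2a,\\
q_5(2,2,1)/C&=2(1+a)b+a,\\
q_5(2,1,1,1)/C&=2b+\tfrac32(1+a).
\end{align*}
Equality of the two middle lines is \eqref{eq:five}. The second line minus the first is $u$,
and the fourth minus the third is $v/2$.
\end{proof}

These formulas confirm the example of \citet[Proposition~6.4(b)]{AMO26}, which shows that
Theorem~\ref{thm:rigidity} fails with $\Pi_5$ in place of $\Pi_6$. The last step of the
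verification follows their Lemma~6.3.

\begin{prop}\label{prop:sharp}
For every $\theta>0$, the measure $\Lambda(dx)=\frac32\theta\,dx$ makes $\Pi_5$ of Gibbs type
$2/3$.
\end{prop}

\begin{proof}
After rescaling, $\theta=1$, $a=1/2$, $b=3/8$ and $\rho_4=13/2$. For $\sigma=2/3$ we have
$R=4$; both sides of \eqref{eq:four} equal $2$, and both sides of \eqref{eq:five} equal
$13/16$. It remains to compare $(4,1)$ with $(3,2)$. Rule \eqref{eq:addition} at $(2,2)$ and
at $(3,1)$ gives
\[
W_{4,2}-\theta W_{5,3}=8q_5(3,2)=7q_5(4,1)+q_5(3,2),
\]
so $q_5(4,1)=q_5(3,2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rigidity}}

For $k\ge2$, the values \eqref{eq:W3} are constant in $k$, and the values \eqref{eq:W4} form
an arithmetic progression with difference $C\rho_5(1-a)$. This is why it pays to subtract
the identities for consecutive $k$.

\begin{lem}\label{lem:six}
If $\Pi_6$ is of Gibbs type $\sigma$ and $R>2$, then
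\begin{align}
2(b-c)(1-a)\rho_5&=(R-2)\,cu,\label{eq:sixA}\\
[R+(R-2)c]\,u&=(2R-3)\,cv.\label{eq:sixB}
\end{align}
\end{lem}

\begin{proof}
By \eqref{eq:sum}, the sum of $f=f_{6,k}$ over the parts is the same for all configurations
in any one of the following rows:
\[
\begin{array}{ll}
k=2:&(4,2),\ (3,3);\\
k=3:&(4,1,1),\ (3,2,1),\ (2,2,2);\\
k=4:&(3,1,1,1),\ (2,2,1,1).
\end{array}
\]
The middle row says that $f(4)-f(3)=f(2)-f(1)=f(3)-f(2)$. Thus $f(2)+f(4)=2f(3)$ for
$k=2,3$, and $f(1)+f(3)=2f(2)$ for $k=3,4$. Multiply the first relation by $R(2R-1)$ and the
second by $2R$, and insert the values from Lemma~\ref{lem:sum}. Since
$R(2R-1)+6R-6(2R-1)=(2R-3)(R-2)$, we obtain
\begin{align*}
(2R-3)\bigl[2(b-c)W_{4,k}-(R-2)cW_{5,k}\bigr]&=\lambda_{6,4}W_{3,k}&&(k=2,3),\\
R\,W_{5,k-1}+2(b-c)W_{4,k}&=2(2R-3)cW_{5,k}&&(k=3,4).
\end{align*}
In each line subtract one instance from the other, using \eqref{eq:W3}, \eqref{eq:W4} and
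Lemma~\ref{lem:five}. In the first line the right side cancels, and as $2R-3\ne0$ we get
\eqref{eq:sixA}. The second line gives
\[
Ru+2(b-c)(1-a)\rho_5=(2R-3)cv,
\]
which becomes \eqref{eq:sixB} on substituting \eqref{eq:sixA}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Corollary~\ref{cor:ewens} shows that (ii) implies (iii), and (iii) contains (i). Suppose that
(i) holds and (ii) fails, so that $a<1$. Then $\Pi_4$ and $\Pi_5$ are of Gibbs type $\sigma$
as well, and \eqref{eq:four} forces $a>0$. Put $z=(1-a)/(2a)>0$. By this definition and
\eqref{eq:four},
\begin{equation}\label{eq:step1}
\frac1a-1=2z,\qquad R-2=(3+\theta)z>3z .
\end{equation}
So Lemma~\ref{lem:six} applies. We have $u\ge2a(1-b)>0$, hence $c>0$ by \eqref{eq:sixB}, and
hence $b>0$.

\emph{A lower bound for $1/c$.} Since $(3+a)/(2a)=2+3z<R$, formulas \eqref{eq:uv} give
\[
(2+3z)u<3b(1-a)+(3+a)(1-b)=v .
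\]
Dividing \eqref{eq:sixB} by $cu$ therefore yields $R/c+R-2>(2R-3)(2+3z)$, that is,
$R(1/c-1)>2(R-2)+(6R-9)z$. As $R-2>3z$, we conclude that
\begin{equation}\label{eq:lower}
\frac1c-1>\Bigl(6-\frac3R\Bigr)z .
\end{equation}

\emph{From $1/a$ to $1/b$.} Let $d=1/b-1/a$. Dividing \eqref{eq:five} by $ab$ gives
$\rho_4d=(2R-3)(2+2z)-R(1+2z+d)$. By \eqref{eq:step1}, this is
\[
(\rho_4+R)\,d=3(R-2)+(2R-6)z=(3+3\theta+2R)z .
\]
Because $R>2$ and $\rho_4>3+2\theta$,
\[
\Bigl(2-\frac1R\Bigr)(\rho_4+R)>\tfrac32(3+2\theta)+2R-1>3+3\theta+2R .
\]
Therefore
\begin{equation}\label{eq:step2}
\frac1b-\frac1a<\Bigl(2-\frac1R\Bigr)z .
\end{equation}

\emph{From $1/b$ to $1/c$.} Divide \eqref{eq:sixA} by $2bc(1-a)\rho_5$, and use
\eqref{eq:four} and then \eqref{eq:uv}. Since $1/b-1<(4-1/R)z$ by \eqref{eq:step1} and
\eqref{eq:step2}, we find
\[
\frac1c-\frac1b=\frac{3+\theta}{2\rho_5}\cdot\frac{u}{2ab}
=\frac{3+\theta}{2\rho_5}\Bigl(\frac{3z}R+\frac1b-1\Bigr)
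<\frac{(3+\theta)(2R+1)}{\rho_5}\cdot\frac zR .
\]
Now $1/b<1+4z<2/a$ and $1/a=1+2z<R-1$, so $3a+4b>5a>5/(R-1)$. Hence
\[
(R-1)(\rho_5-3-\theta)=(R-1)\bigl(3a+4b+\tfrac32\theta\bigr)
>5+\tfrac32\theta>\tfrac32(3+\theta),
\]
which says that $(3+\theta)(2R+1)<2(R-1)\rho_5$. Therefore
\begin{equation}\label{eq:step3}
\frac1c-\frac1b<\Bigl(2-\frac2R\Bigr)z .
\end{equation}

Adding $1/a-1=2z$ to \eqref{eq:step2} and \eqref{eq:step3} gives $1/c-1<(6-3/R)z$, contrary
to \eqref{eq:lower}.
\end{proof}

\section{Open problems}\label{sec:open}

The proof above excludes the types $\sigma\in(0,1)$ at a fixed $\theta$ without a polynomial
certificate, as requested in \citet[Section~8]{AMO26}. It bypasses their certificate
(Lemma~6.6 there) rather than reproving it. That lemma shows that the Gibbs identities remain
incompatible when the one between $(4,2)$ and $(3,3)$ is dropped, and we do not have an
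equally short proof of this auxiliary fact. Their other two questions are not addressed here.
One is whether $p_n(3,1^{n-3})/p_n(2,2,1^{n-4})$ can take one value in $(2,\infty)$ for all
$n\ge4$. The other is whether a new individual is always at least $m$ times as likely to join
a given block of size $m$ as to join a given singleton.

\end{document}
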